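# The correlation of the extreme eigenvalues of a Wigner matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bornemann computed the first correction to the asymptotic independence of the extreme eigenvalues of the GUE. From simulations he predicted that other Wigner matrices also have a correlation of order $N^{-2/3}$, with a non-universal constant. We prove this for real and complex Wigner matrices with all moments finite, and we determine the constant. For entries with smooth densities we also extend his pointwise expansion of the joint distribution function.

## 1. Results

Fix $\beta\in\{1,2\}$ and constants $C_p$. Let $\mathcal W$ be the class of $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrices $H$ whose entries $h_{ij}$, $i\le j$, are independent and centred, with
$$\mathbb E|\sqrt N h_{ij}|^p\le C_p\quad\text{for all }p,\qquad \mathbb E|h_{ij}|^2=1/N\quad (i<j).$$
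For $\beta=2$ we also require $\mathbb Eh_{ij}^2=0$ for $i<j$. We take the $C_p$ large enough that $\mathcal W$ contains the GOE or GUE matrix, denoted $\mathsf W$. Its diagonal variance is $2/(\beta N)$. Put
$$\xi_+=N^{2/3}(\lambda_{\max}-2),\qquad \xi_-=N^{2/3}(-\lambda_{\min}-2).$$
Let $F_\beta$ be the Tracy–Widom distribution function and $\sigma_\beta^2$ its variance.

### Previous results

Bianchi, Debbah and Najim [2] proved that $\xi_+$ and $\xi_-$ are asymptotically independent for the GUE. Bornemann [4] proved for the GUE that, locally uniformly,
$$\mathbb P(\xi_+\le x,\xi_-\le y)=\mathbb P(\xi_+\le x)\mathbb P(\xi_-\le y)-\tfrac14F_2'(x)F_2'(y)N^{-2/3}+O(N^{-4/3}).\tag{1}$$
He deduced that the correlation of $\lambda_{\min}$ and $\lambda_{\max}$ is asymptotic to $N^{-2/3}/(4\sigma_2^2)$.

For Wigner matrices, qualitative independence is known. Jiang [9] notes that it follows from Soshnikov's method [13] for symmetric sub-Gaussian entries; see also [1]. At a single edge, Schnelli and Xu [12] obtained the convergence rate $N^{-1/3+\varepsilon}$. This error is much larger than the correction in (1). The higher-order expansions in [5] concern a single edge of invariant ensembles. To my knowledge, the correction in (1) and the asymptotics of the correlation were not known for any non-Gaussian Wigner ensemble.

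### New results

Let $H\in\mathcal W$ satisfy $\mathbb E(\sqrt Nh_{ii})^2=s^2$ for all $i$, and $\mathbb E|\sqrt Nh_{ij}|^4=m_4$ for all $i<j$. Let $\kappa_4=m_4-1-2/\beta$ be the fourth cumulant, and define
$$\boxed{\ \mathfrak c=\frac1{2\beta}+\Big(s^2-\frac2\beta\Big)-2\kappa_4.\ }$$

**Theorem A.** For every $\varepsilon>0$ and all smooth $f,g$ that are bounded together with their derivatives,
$$\operatorname{Cov}\big(f(\xi_+),g(\xi_-)\big)=-\mathfrak c\,N^{-2/3}\,\mathbb Ef'(\xi_+)\,\mathbb Eg'(\xi_-)+O\big(N^{-1+\varepsilon}\|f\|_{C^{12}}\|g\|_{C^{12}}\big).$$

**Corollary B.** For every $\varepsilon>0$,
$$\operatorname{Cov}(\lambda_{\min},\lambda_{\max})=\frac{\mathfrak c}{N^2}+O(N^{-7/3+\varepsilon}),\qquad \operatorname{Corr}(\lambda_{\min},\lambda_{\max})=\Big(\frac{\mathfrak c}{\sigma_\beta^2}+o(1)\Big)N^{-2/3}.$$

**Theorem C.** Suppose in addition that each $\sqrt Nh_{ij}$ has a density $e^{-U_{ij}}$ on $\mathbb R$ (on $\mathbb C$ for complex entries). Suppose that $U_{ij}$ is smooth and that each of its derivatives is polynomially bounded, uniformly in $i,j,N$. Then, for every $\varepsilon>0$ and locally uniformly in $x,y$,
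$$\mathbb P(\xi_+\le x,\xi_-\le y)=\mathbb P(\xi_+\le x)\mathbb P(\xi_-\le y)-\mathfrak c\,F_\beta'(x)F_\beta'(y)N^{-2/3}+O(N^{-1+\varepsilon}).$$

Theorem A and Corollary B require no symmetry, moment matching or smoothness of the entry distributions. Some values of the constant are:

| Ensemble | $s^2$ | $m_4$ | $\mathfrak c$ |
|---|---|---|---|
| GUE | $1$ | $2$ | $1/4$ |
| GOE | $2$ | $3$ | $1/2$ |
| Real, all entries $\pm N^{-1/2}$ | $1$ | $1$ | $7/2$ |
| Complex, all real coordinates i.i.d. uniform | $1/2$ | $7/5$ | $19/20$ |

The last ensemble is the one simulated in [4], where its constant appeared to be about three times that of the GUE. The limiting ratio is $3.8$. The constant $\mathfrak c$ can also be zero or negative. For the GUE itself the remainder in (1) is smaller than ours, and we do not claim that our remainder is optimal.

### Method

We interpolate between $H$ and an independent copy by resampling entries, as in work on noise sensitivity [3, 6]. This expresses the covariance through overlaps between the top eigenvector of one matrix and the bottom eigenvector of the other. Because the two edges are opposite, these overlaps satisfy a stable system of equations, which we solve.

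We use the cumulant expansion of [10]. Lemma 1(a) is a version of the unmatched-index principle of [8, 12]. Lemma 4 draws on the transfer of gap estimates by comparison [14] and on iterated comparison [7, 12]. Section 7 uses integration by parts in the style of Malliavin calculus.

## 2. Tools

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $|X|\le N^\varepsilon Y$ w.o.p. for every $\varepsilon>0$. For Hermitian matrices this means $-N^\varepsilon Y\le X\le N^\varepsilon Y$ w.o.p.

Estimates are uniform over $\mathcal W$, over indices, and over the parameters $\theta,\rho$ below. Whenever we take expectations, the variables have polynomially bounded moments, so exceptional events are negligible.

### Known inputs

Put $\eta=N^{-2/3}$, $z_0=2+\mathrm i\eta$ and $G(z)=(z-H)^{-1}$. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues, with orthonormal eigenvectors $u_a$. Define $\gamma_a$ by requiring that the semicircle law give mass $a/N$ to $[\gamma_a,2]$. The local semicircle law and rigidity ([8], stated for our class in [12, §2]) give
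$$G(z_0)_{ij}-\delta_{ij}\prec N^{-1/3},\qquad |u_a(i)|^2\prec N^{-1},\qquad \lambda_a-\gamma_a\prec\eta.\tag{2}$$
Consequently, if $J=N^\varepsilon$, then w.o.p.
$$|2-\lambda_a|\le C\eta\max(a,J)^{2/3},\qquad \lambda_a-\lambda_b\ge c\eta b^{2/3}\ \text{ for }b\ge\max(2a,J).\tag{3}$$

We use two further results. By [12, Theorem 1.3], for every fixed $r_0$,
$$\sup_{r>r_0}|\mathbb P(\xi_\pm\le r)-F_\beta(r)|\prec N^{-1/3}.\tag{4}$$
By [11], for the Gaussian ensembles,
$$\mathbb P(|\xi_+|\ge t)\le Ce^{-t^{3/2}/C}\qquad(1\le t\le N^{2/3}).\tag{5}$$

### Expansions in one entry

Call $(H,\tilde H)$ a *coupled pair* if both matrices lie in $\mathcal W$ and the vectors $x_e=(h_e,\tilde h_e)$ are independent as $e=(i,j)$, $i\le j$, varies. We regard $x_e$ as a real vector and write $\partial_e^\alpha$ for derivatives in it. A single matrix is treated as the pair $(H,H)$.

Let $\Lambda(H,\tilde H)$ take values in $[N^{-C},N^C]$. For a smooth function $\Phi(H,\tilde H)$, we write $\Phi=\mathcal O(\Lambda)$ if the following hold for every fixed $k$.

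- The derivatives of $\Phi$ of order at most $k$ are everywhere bounded by a power of $N$.
- Uniformly over coupled pairs, $\sup|\partial^\alpha\Phi(H+V,\tilde H+\tilde V)|\prec\Lambda(H,\tilde H)$. The supremum is over all partial derivatives of order at most $k$, and over all self-adjoint $V,\tilde V$ with at most $k$ nonzero entries and norm at most $N^{-1/3}$.

This notation is stable under differentiation and products. Let $\Lambda^*$ be the supremum of $\mathbb E\Lambda$ over all coupled pairs.

Suppose the derivatives of $\Phi$ of order $r+1$ are $\mathcal O(\Lambda)$. Since $x_e\prec N^{-1/2}$, replacing $\Phi$ by its Taylor polynomial of degree $r$ at $x_e=0$ causes an error $O_\prec(N^{-(r+1)/2}\Lambda)$. This gives the cumulant expansion, which is exact for polynomials of degree $r$:
$$\mathbb E[h_{ij}\Phi]=\sum_{1\le|\alpha|\le r}\frac{\kappa(h_{ij};\alpha)}{\alpha!}\,\mathbb E\,\partial_e^\alpha\Phi+O_\prec(N^{-(r+2)/2}\Lambda^*).\tag{6}$$
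Here $e$ is the entry containing $h_{ij}$. The coefficient $\kappa(h_{ij};\alpha)=O(N^{-(|\alpha|+1)/2})$ is the joint cumulant of $h_{ij}$ and the coordinates of $x_e$ listed by $\alpha$.

Call $\Phi$ *$i$-odd* if it changes sign when both matrices are conjugated by the diagonal matrix with $-1$ in position $i$ and $1$ elsewhere.

**Lemma 1.**

(a) If $\Phi=\mathcal O(\Lambda)$ is $i$-odd, then $\mathbb E\Phi\prec N^{-1/2}\Lambda^*$. If it is also $j$-odd for some $j\ne i$, then $\mathbb E\Phi\prec N^{-1}\Lambda^*$.

(b) If $\Phi(H)$ depends only on the eigenvalues and its first derivatives are $\mathcal O(\Lambda)$, then $\mathbb E\Phi(H)-\mathbb E\Phi(\mathsf W)\prec\Lambda^*$.

*Proof.* (a) Change the signs of the $N-1$ off-diagonal vectors $x_e$ in row $i$, one at a time. All intermediate pairs are coupled, and the total change in the expectation is $-2\mathbb E\Phi$. By Taylor expansion, one step changes it by
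$$-2\sum_{|\alpha|=3}\frac{\mathbb Ex_e^\alpha}{\alpha!}\,\mathbb E\,\partial_e^\alpha\Phi+O_\prec(N^{-2}\Lambda^*).$$
Since $\mathbb Ex_e^\alpha=O(N^{-3/2})$, the first claim follows. If $\Phi$ is $j$-odd, so is $\partial_e^\alpha\Phi$ for all but one of these entries $e$. Applying the first claim to these derivatives proves the second.

(b) Replace the entries by Gaussian ones, one at a time. A diagonal step costs $O_\prec(N^{-1}\Lambda^*)$. In an off-diagonal step $e=(i,j)$, the first two moments agree and the third derivatives $\partial_e^\alpha\Phi$ are $i$-odd. By (a), this step costs $O_\prec(N^{-2}\Lambda^*)$. ∎

## 3. A smooth version of the largest eigenvalue

Put $\Delta=\lambda_1-\lambda_2$ and $\Pi=u_1u_1^*$. For $N^{2/3}\le\theta\le N$ define
$$Z_\theta=\operatorname{Tr}e^{\theta H},\qquad p_a^\theta=\frac{e^{\theta\lambda_a}}{Z_\theta},\qquad q_\theta=1-\frac{Z_{2\theta}}{Z_\theta^2}=\sum_{a\ne b}p_a^\theta p_b^\theta,$$
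$$\psi_\theta=N^{-1/3}+\frac1{N(\Delta+1/\theta)}.$$
By (3), $\sum_ae^{-\theta(\lambda_1-\lambda_a)/2}\prec1$. Therefore
$$\frac1{1+e^{\theta\Delta}}\le1-p_1^\theta\le q_\theta\le2\Big(\frac1{p_1^\theta}-1\Big)\prec e^{-\theta\Delta/2}.\tag{7}$$
In particular, $q_\theta\ge1/4$ when $\theta\Delta\le1$.

We need a resolvent estimate. Suppose $|z-\lambda_a|\ge c(\lambda_1-\lambda_a+1/\theta)$ for all $a$. Then
$$G(z)_{ij}\prec1,\qquad G(z)_{ij}=\delta_{ij}+\frac{\Pi_{ij}}{z-\lambda_1}+O_\prec\Big(\Big(1+\frac{|z-\lambda_1|}\eta\Big)\psi_\theta\Big).\tag{8}$$
The first bound follows from (2), (3) and the spectral decomposition. For the second, write
$$G(z)-G(z_0)-\frac\Pi{z-\lambda_1}=-\frac\Pi{z_0-\lambda_1}+\sum_{a\ge2}\frac{(z_0-z)\,u_au_a^*}{(z-\lambda_a)(z_0-\lambda_a)}.$$
For $2\le a\le J$, the denominator has modulus at least $c\eta(\Delta+1/\theta)$. For $a>J$, it has modulus at least $c\eta^2a^{4/3}$. Now (2) gives (8).

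**Lemma 2.** Fix $\varepsilon>0$. Let $V$ range over complex matrices with $\|V\|\le N^{-\varepsilon}$ that are supported on $I\times I$, where $|I|$ is bounded. W.o.p., $\log Z_\theta(H+V)$ is holomorphic in $V$, and uniformly
$$\log\frac{Z_\theta(H+V)}{Z_\theta(H)}=\theta T(V)+O_\prec(\|V\|\psi_\theta),\qquad T(V)=\operatorname{Tr}\Pi V(1-V)^{-1}.$$

*Proof.* Let $\Gamma$ be the wedge $z=\lambda_1+\theta^{-1}(1+te^{\pm3\pi\mathrm i/4})$, $t\ge0$, oriented positively around the spectrum. Estimate (8) applies on $\Gamma$.

Let $G_I$ denote the $I\times I$ block of $G$. W.o.p., $\|G_IV\|\le1/2$ on $\Gamma$, so no eigenvalue of $H+rV$ meets $\Gamma$ for $0\le r\le1$. The argument principle and integration by parts give
$$Z_\theta(H+V)-Z_\theta(H)=-\frac\theta{2\pi\mathrm i}\int_\Gamma e^{\theta z}\log\det(1-G_I(z)V)\,dz.$$

Replace $G_I$ by $1+\Pi_I/(z-\lambda_1)$. Since $|e^{\theta z}|\le Z_\theta e^{1-t/\sqrt2}$, estimate (8) shows that the error is $O_\prec(Z_\theta\|V\|\psi_\theta)$. As $\Pi$ has rank one, the new determinant equals
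$$\det(1-V)\,\Big(1-\frac{T(V)}{z-\lambda_1}\Big).$$
The logarithm of the first factor contributes zero to the integral. Expanding the logarithm of the second factor and taking residues gives
$$\frac{Z_\theta(H+V)}{Z_\theta(H)}=1+p_1^\theta(e^{\theta T}-1)+O_\prec(\|V\|\psi_\theta).$$
We have $\theta T\prec\|V\|\theta/N$ by (2), and $(1-p_1^\theta)\theta/N\prec\psi_\theta$ by (7). The right side is therefore $e^{\theta T}+O_\prec(\|V\|\psi_\theta)$, which is $1+o(1)$ w.o.p. Take logarithms. ∎

Write $p_a=p_a^N$ and $\psi=\psi_N=N^{-1/3}+(1+N\Delta)^{-1}$. Define
$$L=\frac1N\log Z_N,\quad \xi=\frac{L-2}\eta,\quad P=\nabla L=\frac{e^{NH}}{Z_N},\quad \zeta=L+\eta,\quad R=(\zeta-H)^{-1}.$$
Since $0\le L-\lambda_1\le N^{-1}\log N$, we have $0<R\le\eta^{-1}$ and $\zeta-2\prec\eta$. For $f$ as in Theorem A, put
$$\phi=\eta f(\xi),\qquad A=\nabla\phi=f'(\xi)P.$$

We write $\approx$ between two functions of $V$ if their Taylor coefficients at $V=0$, of each fixed order, agree entrywise up to $O_\prec(\psi/N)$.

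**Lemma 3.**

(a) For $\theta\le N/2$, the first derivatives of $q_\theta$ are $\mathcal O(\psi_{2\theta})$, and $(\theta/N)q_\theta=\mathcal O(\psi)$.

(b) $P_{ij}=\mathcal O(N^{-1})$ and $A_{ij}=\mathcal O(N^{-1})$. Moreover,
$$\phi(H+V)\approx\phi(H)+\operatorname{Tr}AV(1-V)^{-1},\qquad A(H+V)\approx(1-V)^{-1}A(1-V)^{-1}.\tag{9}$$

(c) $N^{-1}\operatorname{Tr}R=1+O_\prec(N^{-1/3})$, $R_{ij}=\mathcal O(1)$ and $(R^2)_{ij}=\mathcal O(N^{1/3})$. If all entries of $Y$ are $\mathcal O(N^{-1})$, then $(RY)_{ij}=\mathcal O(N^{-1/3})$.

*Proof.* The global polynomial bounds follow from $\|R\|\le\eta^{-1}$ and the Duhamel–Hölder bound
$$|D^kZ_\theta[V_1,\dots,V_k]|\le\theta^kZ_\theta\prod_r\|V_r\|.$$
For the other bounds we apply Cauchy's estimates to Lemma 2. Each derivative loses a factor $N^\varepsilon$, where $\varepsilon$ is arbitrary.

(a) The terms $T(V)$ cancel in $\log(Z_{2\theta}/Z_\theta^2)$. This gives the derivative bounds. Estimate (7) bounds $q_\theta$ itself.

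(b) Lemma 2 gives $L(H+V)\approx L(H)+T(V)$, and shows that the first derivatives of $L$ are $\mathcal O(N^{-1})$. Differentiating gives
$$P(H+V)\approx(1-V)^{-1}\Pi(1-V)^{-1}.$$
In particular $P_{ij}-\Pi_{ij}\prec\psi/N$. In the chain rule for $\phi$ and $A$, a term containing $f^{(r)}$ with $r\ge2$ is $O_\prec(\eta^{1-r}N^{-r})=O_\prec(N^{-4/3})$. This proves (b).

(c) For $|z-\zeta|\le\eta/2$, estimate (8) with $\theta=\eta^{-1}$ gives $G(z)_{ij}=\delta_{ij}+O_\prec(N^{-1/3})$. The resolvent expansion then gives
$$\big((z-H-V)^{-1}\big)_{ij}=\big((1-V)^{-1}\big)_{ij}+O_\prec(N^{-1/3}).$$
By Cauchy's estimate in $z$, the entries of $(z-H-V)^{-2}$ are $O_\prec(N^{1/3})$ for $|z-\zeta|\le\eta/4$. Substitute $z=L(H+V)+\eta=\zeta+O_\prec(N^{-1})$ and apply Cauchy's estimates in $V$. In each row of a derivative of $R$, all but boundedly many entries are $O_\prec(N^{-1/3})$. This gives the last claim. ∎

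## 4. Level repulsion

**Lemma 4.** Uniformly over $\mathcal W$, we have $\mathbb E\psi^2\prec N^{-2/3}$. Consequently,
$$\psi^*\prec N^{-1/3},\qquad \mathbb E|\xi-\xi_+|\prec N^{-1}.\tag{10}$$

*Proof. The Gaussian case.* Given $\lambda_2,\dots,\lambda_N$, the density of $\lambda_1$ on $(\lambda_2,\infty)$ is proportional to $(x-\lambda_2)^\beta w(x)$, where
$$(\log w)'(x)=\beta\Big(\sum_{b\ge3}\frac1{x-\lambda_b}-\frac{Nx}2\Big).$$
This function is decreasing. By Lemma 3(c), it is $O_\prec(N^{2/3})$ at $x=\zeta\ge\lambda_2+\eta$.

Put $t_0=N^{-2/3-\varepsilon}$. The event $(\log w)'(\lambda_2+\eta)\ge-1/t_0$ therefore holds w.o.p., and it depends only on $\lambda_2,\dots,\lambda_N$. On this event, $w(y)\ge w(x)/e$ for $\lambda_2<x\le y\le\lambda_2+t_0$. Thus the conditional probability of $\Delta\le t$ is at most $C(t/t_0)^{\beta+1}$ for $t\le t_0/2$. It follows that $\mathbb P(\Delta\le t)\prec(t/\eta)^2$ for $t\ge1/N$. By (7),
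$$\pi_G:=\mathbb P\big(q_\theta(\mathsf W)\ge1/8\big)\prec(\theta\eta)^{-2}.$$

*The general case.* Fix $0<\delta<1/3$ and let $N^{2/3}\le\theta\le N^{1-\delta}$. Put $\pi(a)=\sup_{\mathcal W}\mathbb P(q_\theta\ge a)$.

For fixed $1/8\le a<a'\le1/4$, choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes below $(a+a')/2$ and equals $1$ above $a'$. By Lemma 3(a), the first derivatives of $\chi(q_\theta)$ are
$$\mathcal O\big(N^{-\delta}\mathbf 1\{q_\theta\ge a\}+N^{-2}\big).$$
Lemma 1(b) gives, for large $N$,
$$\pi(a')\le\pi_G+N^{-\delta/2}\pi(a)+N^{-1}.$$
Iterate this $\lceil2/\delta\rceil$ times along a partition of $[1/8,1/4]$. We obtain
$$\mathbb P(\Delta\le1/\theta)\le\pi(1/4)\prec(\theta\eta)^{-2}.$$

A dyadic decomposition now gives $\mathbb E(1+N\Delta)^{-2}\prec N^{-2/3+2\delta}$, and $\delta$ is arbitrary. Finally, (7) gives
$$0\le\xi-\xi_+=N^{-1/3}\log(1/p_1)\prec N^{-1/3}\psi^2.\qquad∎$$

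## 5. Overlaps between opposite edges

From now on $H$ is as in Theorem A. For $0\le\rho\le1$, form $H^\rho$ by independently keeping each entry of $H$ with probability $\rho$ and otherwise resampling it. Set
$$\tilde H=-H^\rho.$$
The pair $(H,\tilde H)$ is coupled. A tilde denotes evaluation at $\tilde H$. Abbreviate $f'=f'(\xi)$ and $g'=g'(\tilde\xi)$, and put
$$B=g'\tilde P,\qquad \omega(\rho)=\mathbb E[f'g']=\mathbb E[\operatorname{Tr}A\operatorname{Tr}B].$$
All arguments in this section also apply with $H$ and $\tilde H$ interchanged.

### The loop equation

We consider smooth Hermitian-valued maps $X(H)=\sum_aX_a(\lambda)u_au_a^*$ that commute with conjugation. Averaging over an independent Gaussian matrix, define
$$\mathcal SX=\mathbb E_{\mathsf W}[\mathsf W\,D_{\mathsf W}X].$$
First-order perturbation theory shows that $\mathcal SX$ is diagonal in the same basis, with eigenvalues
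$$(\mathcal SX)_a=\frac1N\sum_{b\ne a}\frac{X_a-X_b}{\lambda_a-\lambda_b}+\frac2{\beta N}\frac{\partial X_a}{\partial\lambda_a}.\tag{11}$$
At multiple eigenvalues this is understood by continuity. For a scalar spectral function $w$,
$$\mathcal S(wX)=w\,\mathcal SX+\frac2{\beta N}(\nabla w)X.\tag{12}$$

**Lemma 5.** Let $X=X(H)$ and $Y=Y(\tilde H)$ be such maps, with $(XY)_{ij}=\mathcal O(\Lambda)$. Then
$$\mathbb E\operatorname{Tr}\big[(HX-\mathcal SX)Y+\rho X\,\mathcal SY\big]\prec N^{-1/2}\Lambda^*+\max_{i,j,\,|\alpha|\le3}\mathbb E|\partial_{ij}^\alpha(XY)_{ji}|.\tag{13}$$
In particular, the left side is $O_\prec(\Lambda^*)$.

*Proof.* Apply (6) with $r=3$ to $\sum_{ij}\mathbb E[h_{ij}(XY)_{ji}]$. The remainders total $O_\prec(N^{-1/2}\Lambda^*)$.

If $s^2=2/\beta$, the terms with $|\alpha|=1$ sum to
$$\mathbb E\operatorname{Tr}[\mathsf W(D_{\mathsf W}X)Y-\rho\,\mathsf WX\,D_{\mathsf W}Y]=\mathbb E\operatorname{Tr}[(\mathcal SX)Y-\rho X\,\mathcal SY].$$
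A different diagonal variance adds $O(N)$ terms with coefficients $O(N^{-1})$. There are $O(N^2)$ terms with $|\alpha|=3$, with coefficients $O(N^{-2})$. Both groups are bounded by a constant times the maximum in (13).

For $|\alpha|=2$ and $i\ne j$, the function $\partial_{ij}^\alpha(XY)_{ji}$ is both $i$-odd and $j$-odd. By Lemma 1(a), these terms total $O_\prec(N^2N^{-3/2}N^{-1}\Lambda^*)$. The diagonal terms with $|\alpha|=2$ satisfy the same bound directly. ∎

**Lemma 6.** We have $\mathcal SP\ge0$, $\mathcal SR\ge0$, and
$$P\le C\eta^2R^2,\qquad HR=2R-1+O_\prec(\eta R),\qquad HA=2A+O_\prec(\eta^3R^2).\tag{14}$$
For $w=1$ or $w=f'$,
$$\mathcal S(wR)=wR+O_\prec(N^{-1/3}R),\qquad \mathcal S(R^2)=R^2+O_\prec(N^{-1/3}R^2+N^{1/3}R).\tag{15}$$
Finally,
$$\mathcal SA=A+f'R/N+O_\prec(\psi\eta^2R^2).\tag{16}$$

*Proof.* Put $r_a=(\zeta-\lambda_a)^{-1}$. Then
$$p_a=e^{-N(L-\lambda_a)}\le C(\eta r_a)^3,\qquad \eta r_a\le1,\qquad \lambda_a=\zeta-1/r_a.$$
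These facts give (14). Formula (11) gives
$$(\mathcal SR)_a=\frac{r_a}N\sum_{b\ne a}r_b+\frac{2r_a^2(1-p_a)}{\beta N},$$
$$(\mathcal SR^2)_a=\frac1N\sum_{b\ne a}(r_a^2r_b+r_ar_b^2)+\frac{4r_a^3(1-p_a)}{\beta N}.$$
Thus $\mathcal SR\ge0$. Estimate (15) follows from (12), Lemma 3(c) and $r_a/N\le N^{-1/3}$.

Next,
$$(\mathcal SP)_a=\sum_{b\ne a}d_{ab}+\frac2\beta p_a(1-p_a),\qquad 0\le d_{ab}:=\frac{p_a-p_b}{N(\lambda_a-\lambda_b)}\le\frac{2\max(p_a,p_b)}{1+N|\lambda_a-\lambda_b|}.$$
Thus $\mathcal SP\ge0$. By (12), $\mathcal SA=f'\mathcal SP+O(N^{-1/3}P)$. It remains to prove
$$(\mathcal SP)_a=p_a+r_a/N+O_\prec(\psi\eta^2r_a^2).$$
Work on the event (3), with $J=N^\varepsilon$. All $p_b$ with $b>J$ are smaller than any power of $N$ and may be discarded.

*Case $a>2J$.* For $b\le J$, (3) gives $(\lambda_b-\lambda_a)^{-1}=r_a+O(J\eta r_a^2)$. Hence
$$(\mathcal SP)_a=r_a/N+O(J\eta r_a^2/N).$$
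This suffices because $\eta/N=N^{-1/3}\eta^2$.

*Case $a\le2J$.* Here $\eta r_a\ge c/J$ and $r_a/N\le\psi$. So it suffices to show $(\mathcal SP)_a=p_a+O_\prec(J\psi)$. The expansion from the first case and Lemma 3(c) give
$$\sum_{b>4J}d_{ab}=\frac{p_a}N\sum_{b>4J}r_b+O_\prec(JN^{-1/3})=p_a+O_\prec(JN^{-1/3}).$$
Each remaining $d_{ab}$ is at most $2\psi$. Indeed, if one index is $1$, then $|\lambda_a-\lambda_b|\ge\Delta$. Otherwise $\max(p_a,p_b)\le e^{-N\Delta}$. Finally, $p_a(1-p_a)\le1-p_1\prec\psi$.

Since $\varepsilon$ is arbitrary, (16) follows. ∎

### An a priori bound

The next lemma uses the favourable sign of $\rho$ in (13).

**Lemma 7.** For $Y=\tilde P$ or $Y=\tilde R/N$,
$$\mathbb E[\psi\operatorname{Tr}R^2Y]\prec1,\qquad \mathbb E\operatorname{Tr}RY\prec1.\tag{17}$$
Moreover,
$$\mathbb E|(P\tilde P)_{ij}|\prec N^{-3/2}.\tag{18}$$

*Proof.* Define the weight
$$Q=N^{-1/3}+\sum_\theta\frac\theta Nq_\theta,$$
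where $\theta$ runs over the numbers $2^{-k}N$ in $[N^{2/3},N/32]$. It has three properties.

- $Q=\mathcal O(\psi)$, by Lemma 3(a).
- $Q\ge c\psi$. To see this, apply (7) to the largest admissible $\theta\le1/\Delta$. If there is none, then $\psi\le CN^{-1/3}$.
- $\|\nabla Q\|\le NQ/16$, because $|\partial q_\theta/\partial\lambda_a|\le2\theta q_\theta$.

Put $M=N^{1/3+\varepsilon}$, $X_0=R^2+MR$ and $X=QX_0$. We have $HX_0=\zeta X_0-R-M$. By (12) and (15), w.o.p.
$$HX-\mathcal SX\ge\tfrac12X-MQ.$$
Also $Y\ge0$, $\operatorname{Tr}Y\prec1$ and $\operatorname{Tr}X\,\mathcal SY\ge0$. Lemma 3 gives $(XY)_{ij}=\mathcal O(M\psi)$. Hence (13) and (10) give
$$\mathbb E\big[Q\operatorname{Tr}(R^2+MR)Y\big]\prec M\psi^*\prec N^\varepsilon.$$
Since $Q\ge c\psi\ge cN^{-1/3}$, this proves (17).

By (14) and (17), $\mathbb E\operatorname{Tr}P\tilde P\prec\eta^2N^{1/3}=N^{-1}$. Now (18) follows from
$$|(P\tilde P)_{ij}|^2\le P_{ii}\tilde P_{jj}\operatorname{Tr}P\tilde P.\qquad∎$$

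### Evaluation of the overlaps

**Proposition 8.** Uniformly in $\rho\in[0,1]$,
$$\mathbb E\operatorname{Tr}AB=\frac{1-\rho}{(1+\rho)^3}\frac{\omega}N+O_\prec(N^{-4/3}),\tag{19}$$
$$\sum_i\mathbb EA_{ii}B_{ii}=\frac\omega N+O_\prec(N^{-4/3}),\tag{20}$$
$$|\mathbb EA_{ij}B_{ij}|+|\mathbb EA_{ij}B_{ji}|\prec N^{-7/3}\qquad(i\ne j).\tag{21}$$

*Proof of (19).* Put
$$t_1=N^{-1}\mathbb E[f'g'\operatorname{Tr}R\tilde R],\qquad t_2=\mathbb E[f'g'\operatorname{Tr}R\tilde P],\qquad \tilde t_2=\mathbb E[f'g'\operatorname{Tr}P\tilde R].$$
We apply (13) three times, each time substituting (14)–(16).

First take $X=f'R$ and $Y=g'\tilde R/N$. Lemma 3(c) allows $\Lambda=N^{-1/3}$. Using (17), we get
$$(1+\rho)t_1=\omega+O_\prec(N^{-1/3}).$$

Next take $X=f'R$ and $Y=B$, again with $\Lambda=N^{-1/3}$. The error from (16) is bounded by
$$\eta^2\,\mathbb E[\tilde\psi\operatorname{Tr}\tilde R^2R]\prec\eta^2N=N^{-1/3},$$
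where we used (17) with the matrices interchanged. Thus
$$(1+\rho)t_2+\rho t_1=\omega+O_\prec(N^{-1/3}).$$
It follows that $t_2=\omega(1+\rho)^{-2}+O_\prec(N^{-1/3})$. The same holds for $\tilde t_2$.

Finally take $X=A$, $Y=B$ and $\Lambda=N^{-1}$. We must estimate the maximum in (13). By (9), the Taylor coefficients of $A(H+V)B(\tilde H+\tilde V)$ agree entrywise with those of
$$(1-V)^{-1}A(1-V)^{-1}(1-\tilde V)^{-1}B(1-\tilde V)^{-1}$$
up to $O_\prec((\psi+\tilde\psi)/N)$. Deleting the two middle inverse factors changes these coefficients by $O_\prec(N^{-2})$, because $V$ and $\tilde V$ have boundedly many entries. Up to these errors, each derivative in (13) is a bounded linear combination of boundedly many entries of $AB$.

By (10) and (18), the right side of (13) is therefore $O_\prec(N^{-4/3})$. By (17), the errors from (14) and (16) are $O_\prec(\eta^2)$. Hence
$$(1+\rho)\,\mathbb E\operatorname{Tr}AB=\frac{t_2-\rho\tilde t_2}N+O_\prec(N^{-4/3}),$$
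which is (19).

*Proof of (20) and (21).* Fix $i,j$, possibly equal, and let $b$ be $B_{ij}$ or $B_{ji}$. By (14) and Lemma 3(c), $(HA)_{ij}=2A_{ij}+O_\prec(N^{-5/3})$. Thus
$$2\,\mathbb E[A_{ij}b]=\sum_{l\notin\{i,j\}}\mathbb E[h_{il}A_{lj}b]+O_\prec(N^{-5/2}).$$
Apply (6) with $r=1$. The remainders total $O_\prec(N^{-5/2})$. Evaluate the first derivatives by (9), at a total cost $O_\prec(\psi^*N^{-2})$.

If $h_{il}$ changes by $v$, the linear variation of $A_{lj}$ given by (9) is $\bar v(A_{ij}+\delta_{ij}A_{ll})$.

The variation of $b$, paired with $h_{il}$, gives a bounded multiple of $B_{jl}/N$, with a coefficient independent of $l$. For $\beta=2$ this uses $\mathbb Eh_{il}\tilde h_{il}=0$, and for $\beta=1$ it uses $B_{lj}=B_{jl}$. Summing over $l$, these terms contribute
$$O\big(N^{-1}\mathbb E|(BA)_{jj}|\big)+O_\prec(N^{-3})=O_\prec(N^{-5/2})$$
by (18). We conclude that
$$\mathbb E[A_{ij}b]=\delta_{ij}N^{-1}\,\mathbb E[b\operatorname{Tr}A]+O_\prec(N^{-7/3}).$$
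This proves (21). Summing over $i=j$ proves (20). ∎

## 6. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* The proof, including its uses of the preceding lemmas, involves at most eleven derivatives of $f$ and $g$. Indeed, Lemma 1(a) uses seven derivatives of expressions containing at most three, and we replace $f,g$ by $f',g'$ once. By bilinearity we may assume $\|f\|_{C^{12}},\|g\|_{C^{12}}\le1$.

Put $\Phi=\eta^2f(\xi)g(\tilde\xi)$ and $K(\rho)=\mathbb E\Phi$. The law of $x_e$ is
$$\mu_\rho=\rho\mu_1+(1-\rho)\mu_0.$$
Let $\kappa_{e,\alpha}(\rho)$ be its cumulants, and let a dot denote $d/d\rho$. Its formal moment generating function $m$ satisfies $\dot m=m\,\frac d{d\rho}\log m$. Thus every polynomial $p$ satisfies
$$\int p\,d(\mu_1-\mu_0)=\sum_\alpha\frac{\dot\kappa_{e,\alpha}}{\alpha!}\int\partial^\alpha p\,d\mu_\rho.$$
Differentiate the product measure, and apply this identity to the Taylor polynomial of $\Phi$ of degree five in each $x_e$. The sixth derivatives of $\Phi$ are $\mathcal O(\eta/N)$. We obtain
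$$\dot K(\rho)=\sum_e\sum_{2\le|\alpha|\le5}\frac{\dot\kappa_{e,\alpha}}{\alpha!}\,\mathbb E\,\partial_e^\alpha\Phi+O_\prec(N^{-8/3}).\tag{22}$$
Here $\dot\kappa_{e,\alpha}=O(N^{-|\alpha|/2})$. The marginal laws of $H$ and $\tilde H$ do not depend on $\rho$, so only derivatives involving both matrices occur. These derivatives are $\mathcal O(N^{-2})$.

**Orders three and five.** The terms of order five, and the diagonal terms of orders three and four, total $O_\prec(N^{-5/2})$. An off-diagonal term of order three is odd in both its indices. By Lemma 1(a), these terms also total $O_\prec(N^{-5/2})$.

**Order two.** These terms sum exactly to
$$-\frac2{\beta N}\,\mathbb E\operatorname{Tr}AB-\frac{s^2-2/\beta}N\sum_i\mathbb EA_{ii}B_{ii}.\tag{23}$$

**Order four, off the diagonal.** Let $v,\tilde v$ be the increments of $h_{ij},\tilde h_{ij}$. By (9), the mixed quartic part of the Taylor expansion of $\Phi$ is
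$$|v|^2|\tilde v|^2(A_{ii}+A_{jj})(B_{ii}+B_{jj})+(|v|^2+|\tilde v|^2)(vA_{ji}+\bar vA_{ij})(\tilde vB_{ji}+\bar{\tilde v}B_{ij}),$$
up to errors $O_\prec((\psi+\tilde\psi)N^{-2})$ in the coefficients. In (22), each monomial is replaced by the $\rho$-derivative of the corresponding joint cumulant.

By (10) and (21), the errors and the second summand contribute $O_\prec(N^{-7/3})$ in total. For the first summand,
$$\kappa(h_{ij},\bar h_{ij},\tilde h_{ij},\bar{\tilde h}_{ij})=N^{-2}\Big(\rho(m_4-1)-\frac2\beta\rho^2\Big).$$
Moreover, (20) gives
$$\sum_{i<j}\mathbb E(A_{ii}+A_{jj})(B_{ii}+B_{jj})=(N-2)\sum_i\mathbb EA_{ii}B_{ii}+\omega=2\omega+O_\prec(N^{-1/3}).$$
The terms of order four therefore total
$$2\omega N^{-2}\Big(m_4-1-\frac{4\rho}\beta\Big)+O_\prec(N^{-7/3}).\tag{24}$$

**Integration.** Insert (19) and (20) into (23), add (24), and divide by $\eta^2$. This gives
$$\frac d{d\rho}\mathbb E[f(\xi)g(\tilde\xi)]=-N^{-2/3}c(\rho)\,\omega(\rho)+O_\prec(N^{-1}),\tag{25}$$
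where
$$c(\rho)=\frac2\beta\,\frac{1-\rho}{(1+\rho)^3}+s^2-\frac2\beta-2(m_4-1)+\frac{8\rho}\beta.$$
Applying (25) to $f',g'$ shows that $\omega(\rho)=\omega(0)+O_\prec(N^{-2/3})$. Also,
$$\int_0^1\frac{1-\rho}{(1+\rho)^3}\,d\rho=\frac14,\qquad\text{so}\qquad\int_0^1c(\rho)\,d\rho=\mathfrak c.$$
At $\rho=0$ the two matrices are independent, and at $\rho=1$ we have $\tilde H=-H$. Integrating (25) therefore proves Theorem A with $\xi(\pm H)$ in place of $\xi_\pm$. By (10), this replacement costs $O_\prec(N^{-1})$. ∎

*Proof of Corollary B.* Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi(x)=x$ on $[-1,1]$. Take $f(x)=g(x)=N^\delta\chi(N^{-\delta}x)$, with $\delta>0$ arbitrarily small. By (2), w.o.p. $f(\xi_\pm)=\xi_\pm$ and $f'(\xi_\pm)=1$. Theorem A gives
$$\operatorname{Cov}(\xi_+,\xi_-)=-\mathfrak cN^{-2/3}+O_\prec(N^{-1}),$$
which is the covariance formula.

Apply Lemma 1(b) to $f(\xi)$ and $f(\xi)^2$, whose first derivatives are $\mathcal O(N^{-1/3+2\delta})$. Together with (10), this shows that the first two moments of $\xi_\pm$ differ from the Gaussian ones by $o(1)$. By (2), (4) and (5), the Gaussian moments converge to those of $F_\beta$. Thus $\operatorname{Var}\xi_\pm\to\sigma_\beta^2$. ∎

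## 7. Proof of Theorem C

Under the smoothness assumption, indicator functions can be smoothed at negligible cost. Fix $0<\delta<1/10$ and an integer $k\ge1/\delta$, and put $\tau=N^{-3\delta}$. Choose $\varkappa\in C_c^\infty(-1,1)$ with
$$\int\varkappa=1,\qquad\int t^j\varkappa(t)\,dt=0\quad(1\le j<k).$$

**Lemma 9.** Under the assumptions of Theorem C, every bounded Borel function $\Theta$ satisfies
$$\mathbb E\Theta(\xi_+,\xi_-)=\int\varkappa(t)\,\mathbb E\Theta(\xi_++\tau t,\xi_-)\,dt+O(N^{-1}\|\Theta\|_\infty).$$

*Proof.* We integrate by parts along a flow that translates the top eigenvalues.

*Step 1: the vector fields.* Let $\mathcal V$ consist of the functions
$$w(x)=\eta\,\chi\Big(\frac{x-2}{N^\delta\eta}\Big),$$
where $\chi$ is smooth, is supported in $[-2,2]$, and has each derivative bounded independently of $N$. If $v,w\in\mathcal V$, then $vw'\in\mathcal V$.

Let $\mathcal L_w$ be differentiation along the matrix vector field $w(H)$. The density of $H$ is proportional to $e^{-\mathcal U}$, where $\mathcal U=\sum_eU_e(\sqrt Nh_e)$. Writing $w[x,y]$ for the divided difference, define
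$$\mathsf a_r(w_1,\dots,w_r)=D^r\mathcal U[w_1(H),\dots,w_r(H)],$$
$$\mathsf b_r(w_1,\dots,w_r)=\sum_{a\le b}n_{ab}\prod_{m=1}^rw_m[\lambda_a,\lambda_b],$$
where $n_{aa}=1$ and $n_{ab}=\beta$ for $a<b$. The divergence of $w(H)$ is $\mathsf b_1(w)$. Thus $\mathsf d(w)=\mathsf a_1(w)-\mathsf b_1(w)$ satisfies
$$\mathbb E\,\mathcal L_w\Psi=\mathbb E[\Psi\,\mathsf d(w)]\tag{26}$$
for smooth $\Psi$ that, together with its gradient, has polynomial growth.

We have
$$\mathcal L_vw(H)=(vw')(H),\qquad \mathcal L_vw[\lambda_a,\lambda_b]=(vw')[\lambda_a,\lambda_b]-v[\lambda_a,\lambda_b]\,w[\lambda_a,\lambda_b].$$
Consequently,
$$\mathcal L_v\mathsf d(w)=\mathsf d(vw')+\mathsf a_2(v,w)+\mathsf b_2(v,w).\tag{27}$$
Likewise, $\mathcal L_v$ maps each $\mathsf a_r$ or $\mathsf b_r$ with $r\ge2$ to a finite linear combination of quantities of the same kind, with index $r$ or $r+1$.

*Step 2: moment bounds.* By (2), w.o.p. only $O(N^{3\delta/2})$ eigenvalues lie within $2N^\delta\eta$ of $2$. Hence $w(H)_{ij}\prec\eta N^{3\delta/2-1}$. For $r\ge2$ this gives
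$$\mathsf a_r\prec N^2\big(N^{-7/6+3\delta/2}\big)^r\le1.$$
A summand of $\mathsf b_r$ vanishes unless one of its two eigenvalues lies in this window. For $x$ in the window, $|w[x,y]|\le C\eta/(\eta+|y-2|)$. Rigidity gives
$$\sum_b\frac{\eta^2}{(\eta+|\lambda_b-2|)^2}\prec1.$$
Thus $\mathsf b_r\prec N^{3\delta/2}$ for $r\ge2$. All fixed $L^p$ norms of $\mathsf a_r$ and $\mathsf b_r$, $r\ge2$, are therefore $O(N^{2\delta})$.

Apply (26) to $\Psi=\mathsf d(w)^{2p-1}$. Hölder's inequality and (27) give
$$\|\mathsf d(w)\|_{2p}^2\le(2p-1)\|\mathcal L_w\mathsf d(w)\|_p\le C\big(\|\mathsf d(ww')\|_{2p}+N^{2\delta}\big).$$
Every $w\in\mathcal V$ satisfies the crude bound $\|\mathsf d(w)\|_{2p}=O(N^3)$. Iterating $m$ times gives
$$\|\mathsf d(w)\|_{2p}=O(N^\delta+N^{3/2^m}).$$
For $m$ large and fixed, this is $O(N^\delta)$.

*Step 3: the flow.* Choose $v\in\mathcal V$ with $\chi=1$ on $[-1,1]$, and let $\varphi_t$ be its flow on $\mathbb R$. Define
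$$\mathsf J_0=1,\qquad \mathsf J_{m+1}=\mathsf d(v)\mathsf J_m-\mathcal L_v\mathsf J_m.$$
By Step 1, $\mathsf J_k$ is a fixed polynomial of degree at most $k$ in the quantities bounded in Step 2. Hence $\mathbb E|\mathsf J_k|=O(N^{2k\delta})$.

For smooth compactly supported $\Psi$, repeated use of (26) gives
$$\frac{d^k}{dt^k}\mathbb E\Psi(\varphi_t(H))=\mathbb E[\Psi(\varphi_t(H))\,\mathsf J_k].$$
Taylor's formula and the vanishing moments of $\varkappa$ now give
$$\Big|\mathbb E\Psi(H)-\int\varkappa(t)\,\mathbb E\Psi(\varphi_{\tau t}(H))\,dt\Big|\le C\tau^kN^{2k\delta}\|\Psi\|_\infty\le CN^{-1}\|\Psi\|_\infty.$$
This is a total variation bound, so it extends to bounded Borel $\Psi$. Finally, by (2), w.o.p. and for all $|t|\le1$, the map $H\mapsto\varphi_t(H)$ sends $(\xi_+,\xi_-)$ to $(\xi_++t,\xi_-)$. ∎

*Proof of Theorem C.* Define
$$f_x(u)=\int\varkappa(t)\,\mathbf 1\{u+\tau t\le x\}\,dt.$$
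Then $f_x$ is uniformly bounded and $\|f_x\|_{C^{12}}\le C\tau^{-12}$. Apply Lemma 9 to $H$ and to $-H$, and then apply Theorem A. We obtain
$$\begin{aligned}\operatorname{Cov}(\mathbf 1\{\xi_+\le x\},\mathbf 1\{\xi_-\le y\})&=\operatorname{Cov}(f_x(\xi_+),f_y(\xi_-))+O(N^{-1})\\&=-\mathfrak cN^{-2/3}\,\mathbb Ef_x'(\xi_+)\,\mathbb Ef_y'(\xi_-)+O(N^{-1+73\delta}).\end{aligned}$$
By (4) and the smoothness of $F_\beta$, locally uniformly in $x$,
$$\begin{aligned}\mathbb Ef_x'(\xi_\pm)&=-\tau^{-1}\int\varkappa'(t)\,\mathbb P(\xi_\pm\le x-\tau t)\,dt\\&=-\int\varkappa(t)F_\beta'(x-\tau t)\,dt+O(N^{-1/3+4\delta})\\&=-F_\beta'(x)+O(N^{-1/3+4\delta}).\end{aligned}$$
Since $\delta$ is arbitrarily small, the theorem follows. ∎
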